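\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\Om}{\Omega}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\aav}{\mathbf{A}}
\newcommand{\aavm}{\mathbf{A}^{\mathrm{GL}}}
\newcommand{\glm}{\Psi^{\mathrm{GL}}}
\newcommand{\glf}{\mathcal{G}^{\mathrm{GL}}_{\eps}}
\newcommand{\eone}{E^{\mathrm{1D}}_0}
\newcommand{\ecorr}{\mathcal{E}^{\mathrm{corr}}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

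\begin{document}

\title[The curvature correction to surface superconductivity]{A short proof of the curvature correction to surface superconductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Between the second and third critical fields, a minimizer of the 2D Ginzburg-Landau energy lives in a thin layer at the boundary of the sample. Correggi and Rougerie showed that its distribution along this layer has a second-order term proportional to the curvature. We give a short proof of their theorem, which starts from the standard a priori bounds and compares the minimizer with the half-plane profile alone. The proof yields an explicit remainder. It also shows that the coefficient of the curvature is positive throughout the regime, as they conjectured.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main Result}\label{sec:intro}

A magnetic field strong enough to make the bulk of a type-II superconductor normal may still leave a superconducting sheath at its surface. This effect, predicted by Saint-James and de Gennes~\cite{SJdG}, occurs between the critical fields $H_{\mathrm{c}2}$ and $H_{\mathrm{c}3}$. For a long cylinder in an axial field, the sheath is understood at two levels of precision:
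\begin{itemize}
\item To leading order it is spread evenly along the boundary~\cite{Pan}, with a profile given by a 1D variational problem. The latter fact was proved in part of the regime in~\cite{AH,FHP} and in all of it in~\cite{CR1}.
\item At the next order it depends on the curvature of the boundary. Correggi and Rougerie computed this correction for the energy in~\cite{CR2} and for the order parameter in~\cite{CR3}.
\end{itemize}
The monograph~\cite{FH} describes the background, and~\cite{CG1,CG2} extend the energy expansion to samples with corners.

This note gives a new proof of the main theorem of~\cite{CR3}. The original one rests on the analysis of~\cite{CR2}, in which the sheath is cut into many small cells. Each cell has its own curvature-dependent profile, and the terms arising at the interfaces have to be matched. To reach the order parameter, one then needs the uniform density estimate of~\cite{CR2} and a pointwise bound on a tangential derivative. We shall see that all these steps can be dispensed with.

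\medskip

Let $\Om\subset\R^2$ be a smooth, bounded and simply connected domain. In the units of~\cite{CR3}, the Ginzburg-Landau (GL) functional is
\begin{equation}\label{eq:GL}
\glf[\Psi,\aav]=\int_\Om\diff\rv\,\bigg\{\Big|\Big(\nabla+i\frac{\aav}{\eps^2}\Big)\Psi\Big|^2-\frac{1}{2b\eps^2}\big(2|\Psi|^2-|\Psi|^4\big)+\frac1{\eps^4}|\curl\aav-1|^2\bigg\}.
\end{equation}
We write $(\glm,\aavm)$ for any minimizer in $H^1(\Om;\mathbb{C})\times H^1(\Om;\R^2)$, and let $\eps\to0$ with $b$ fixed in the range
\begin{equation}\label{eq:b}
1<b<\Theta_0^{-1},\qquad \Theta_0:=\min_{\alpha\in\R}\,\min_{\|u\|_2=1}\int_0^\infty\diff t\,\big\{|u'|^2+(t+\alpha)^2|u|^2\big\}.
\end{equation}
The half-plane problem consists in minimizing
\begin{equation}\label{eq:1D}
\int_0^\infty\diff t\,\Big\{f'^2+(t+\alpha)^2f^2-\frac1{2b}\big(2f^2-f^4\big)\Big\}
\end{equation}
over real functions $f$ and real numbers $\alpha$. Let $\eone$ be the minimum and $(f_0,\alpha_0)$ a minimizing pair with $f_0\geq0$. The curvature will enter through the number\footnote{In~\cite{CR3} this integral is cut at a large multiple of $|\log\eps|$. The tail is negligible because $f_0$ and $f_0'$ decay exponentially.}
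\begin{equation}\label{eq:corr}
\ecorr:=\int_0^\infty\diff t\;t\,\Big\{f_0'^2-\alpha_0(t+\alpha_0)f_0^2-\frac1bf_0^2+\frac1{2b}f_0^4\Big\}.
\end{equation}

Near the boundary we write $\rv=\gamma(s)+\tau\nu(s)$. Here $\gamma$ runs clockwise along $\dd\Om$ with unit speed, $\nu$ is the inward unit normal and $\tau=\dist(\rv,\dd\Om)$. The curvature $k$ is defined by $\gamma''=k\nu$. We consider measurable sets $D\subset\Om$, independent of $\eps$, such that
\begin{equation}\label{eq:rect}
D\cap\{\tau<\tau_0\}=\{s_D\leq s\leq s_D',\ 0<\tau<\tau_0\}
\end{equation}
for some $\tau_0>0$ and $s_D,s_D'\in[0,|\dd\Om|]$. These are the sets that are rectangular in the sense of~\cite{CR3}. For them, $\dd\Om\cap\dd D$ is the arc $\gamma([s_D,s_D'])$.

\begin{teo}[\textbf{Curvature correction to the order parameter}]\label{teo:main}\mbox{}\\
Assume~\eqref{eq:b} and~\eqref{eq:rect}. As $\eps\to0$, every GL minimizer satisfies
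\begin{equation}\label{eq:main}
\int_D\diff\rv\,|\glm|^4=\eps\,C_1(b)\,|\dd\Om\cap\dd D|+\eps^2C_2(b)\int_{\dd\Om\cap\dd D}\diff s\,k(s)+O\big(\eps^{5/2}|\log\eps|^{12}\big),
\end{equation}
with
\begin{align}
C_1(b)&=-2b\eone=\int_0^\infty\diff t\,f_0^4>0,\label{eq:C1}\\
C_2(b)&=2b\,\ecorr=\tfrac23bf_0^2(0)-2b\alpha_0\eone>0.\label{eq:C2}
\end{align}
\end{teo}

\noindent
This contains~\cite[Theorem~1.1]{CR3}, where the remainder is $o(\eps^2)$ and $C_2(b)>0$ is obtained for $b$ close to $\Theta_0^{-1}$.

\begin{remark}(Idea of the proof.)\mbox{}\\
For a straight boundary, the energy density of any state equals that of $f_0$ plus a divergence plus a positive definite quadratic form in the deviation from $f_0$. Curvature perturbs the coefficients of the energy by about $\eps$. In the \emph{difference} of the two densities, this perturbation is multiplied by the deviation. The quadratic form therefore absorbs it pointwise, at a cost of about $\eps^2$. Minimality then makes the deviation so small in $L^2$ that the GL equation can be localized to $D$ by a cut-off of width $\eps$.
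\end{remark}

\begin{remark}(Borrowed ingredients.)\mbox{}\\
We quote only the basic properties of $f_0$ and the a priori bounds on GL minimizers, which are stated at the beginning of Sections~\ref{sec:1D} and~\ref{sec:energy}. Several ideas, although worked out here in full, come from earlier papers. Factoring out a reference profile goes back to~\cite{LM}. The integration by parts of the current, the cost function $K$ and its non-negativity are due to~\cite{CR1}, and coercivity with a logarithmic loss is used for the curved profiles in~\cite{CR1,CR2}. Passing from the energy to $|\glm|^4$ through the GL equation is the method of~\cite{Pan,FK,CR3}. What we add is the pointwise absorption argument and the convexity of $K$.
\end{remark}

\begin{remark}(Positivity of the coefficient.)\mbox{}\\
The inequality $C_2(b)>0$ for all $b$ in~\eqref{eq:b} says that curvature favors superconductivity. It was conjectured in~\cite[Remark~1.4]{CR3}, checked numerically in~\cite{CDR}, and is stated as an expectation in~\cite{CG2}. We know of no earlier proof.
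\end{remark}

Section~\ref{sec:1D} deals with the 1D problem and establishes~\eqref{eq:C1} and~\eqref{eq:C2}. In Section~\ref{sec:energy} we compare the energy density of the minimizer with that of $f_0$. The expansion~\eqref{eq:main} is derived from this comparison in Section~\ref{sec:order}. Constants $c,C>0$ depend only on $\Om$ and $b$, and $O(\eps^\infty)$ means $O(\eps^n)$ for every $n$.

\section{The 1D Profile and the Energy Correction}\label{sec:1D}

From now on we abbreviate
\[
\lambda=1/b\in(0,1),\qquad f=f_0,\qquad\alpha=\alpha_0,\qquad p=t+\alpha.
\]
Under~\eqref{eq:b}, the following facts are standard (see~\cite[Section~14.2]{FH} and~\cite[Section~3]{CR1}). A minimizing pair exists, $f$ is smooth, $0<f\leq1$, and $f,f'$ decay exponentially. The Euler-Lagrange equations for $f$ and $\alpha$ are
\begin{equation}\label{eq:EL}
f''=(p^2-\lambda+\lambda f^2)f,\qquad f'(0)=0,\qquad\int_0^\infty\diff t\,pf^2=0.
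\end{equation}
The last of them forces $\alpha<0$. We introduce
\[
H:=f'^2+(\lambda-p^2)f^2-\tfrac\lambda2f^4,\qquad h:=\frac H{f^2},\qquad g:=\frac{f'}f,\qquad v:=f'+pf.
\]
By~\eqref{eq:EL},
\begin{equation}\label{eq:derivatives}
H'=-2pf^2,\qquad g'=\tfrac\lambda2f^2-h,\qquad v'=pv+(1-\lambda)f+\lambda f^3.
\end{equation}
The cost function of~\cite{CR1} is $K:=f^2-H$. It is strictly convex, since~\eqref{eq:derivatives} gives
\begin{equation}\label{eq:convex}
K'=2fv,\qquad K''=2\big(v^2+(1-\lambda)f^2+\lambda f^4\big).
\end{equation}

\begin{lem}[\textbf{Consequences of convexity}]\label{lem:cost}\mbox{}\\
We have $g(0)=h(0)=0$ and, on $[0,\infty)$,
\[
v<0,\qquad0\leq h<1,\qquad-t\leq g\leq t/2.
\]
Moreover, $1-h\geq cT^{-2}$ on $[0,T]$ for every $T\geq1$.
\end{lem}

\begin{proof}
The function $H(t)=2\int_t^\infty pf^2$ vanishes at $0$ by~\eqref{eq:EL}. It increases up to $t=|\alpha|$ and then decreases to $0$, so $h\geq0$. Since $K$ is strictly convex and tends to $0$, we have $K'<0<K$, that is, $v<0$ and $h<1$. Thus $-1\leq g'\leq1/2$, and the bounds on $g$ follow from $g(0)=0$.

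If $0\leq t\leq T$ and $t\leq\eta\leq t+1/T$, the lower bound on $g$ gives $f(\eta)\geq e^{-2}f(t)$. As $K''\geq2(1-\lambda)f^2$, we obtain
\[
(1-h(t))f^2(t)=K(t)=\int_t^\infty\diff\eta\,(\eta-t)K''(\eta)\geq(1-\lambda)e^{-4}\,T^{-2}f^2(t).\qedhere
\]
\end{proof}

The next two lemmas prove~\eqref{eq:C1} and~\eqref{eq:C2}.

\begin{lem}[\textbf{Values of the coefficients}]\label{lem:values}\mbox{}\\
We have $\eone=-\frac\lambda2\int_0^\infty f^4$ and $\ecorr=\frac13f^2(0)-\alpha\eone$.
\end{lem}

\begin{proof}
From~\eqref{eq:EL} and~\eqref{eq:derivatives} we get
\begin{align*}
(ff')'&=f'^2+(p^2-\lambda)f^2+\lambda f^4,\\
\big(2pff'-f^2+\tfrac12p^2H\big)'&=3p\big(f'^2+\tfrac\lambda2f^4\big)-\lambda pf^2.
\end{align*}
Integrating the first line gives the formula for $\eone$. By the definitions~\eqref{eq:1D} and~\eqref{eq:corr},
\[
\ecorr+\alpha\eone=\int_0^\infty\diff t\,\Big\{p\big(f'^2+\tfrac\lambda2f^4\big)+(\alpha^2-\lambda)pf^2\Big\}.
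\]
Since $\int_0^\infty pf^2=0$ and $f'(0)=H(0)=0$, the second line shows that this equals $\frac13f^2(0)$.
\end{proof}

\begin{lem}[\textbf{Sign of the correction in the whole regime}]\label{lem:sign}\mbox{}\\
For every $1<b<\Theta_0^{-1}$ we have $\ecorr>0$.
\end{lem}

\begin{proof}
Put $\xi=|\alpha|$. The relation $H(0)=0$ reads $\lambda f^2(0)=2(\lambda-\xi^2)$, so that $0<\xi<1$. Integrating $K''$ in~\eqref{eq:convex} and using $v(0)=-\xi f(0)$, we find
\begin{equation}\label{eq:f4}
\lambda\int_0^\infty\diff t\,f^4\leq\xi f^2(0)-\int_0^\infty\diff t\,v^2.
\end{equation}
We bound the last integral from below by showing that $v$ cannot approach $0$ too quickly.

Write $v'=pv+N(f)$ with $N(z)=(1-\lambda)z+\lambda z^3$, and let $0\leq t\leq\xi$. On this interval $pv\geq0$, so $v$ increases and $pv\leq(\xi-t)\xi f(0)$. Next, $g\leq t/2$ gives $f(t)\leq e^{t^2/4}f(0)\leq(1+t^2/3)f(0)$. Since $0\leq N'\leq3$ on $[0,1]$,
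\[
N(f(t))\leq N(f(0))+t^2f(0)=(1+\lambda-2\xi^2+t^2)f(0).
\]
Adding the two bounds and using $\lambda<1$ and $t^2\leq\xi t$, we get $v'\leq(2-\xi^2)f(0)$ on $[0,\xi]$. Hence $|v|\geq\big(\xi-(2-\xi^2)t\big)f(0)\geq0$ on the smaller interval $[0,\xi/(2-\xi^2)]$, and
\[
\int_0^\infty\diff t\,v^2\geq\frac{\xi^3}{3(2-\xi^2)}f^2(0).
\]
By Lemma~\ref{lem:values}, $\ecorr=\frac13f^2(0)-\frac12\xi\lambda\int_0^\infty f^4$. Inserting~\eqref{eq:f4}, we conclude that
\[
\frac{\ecorr}{f^2(0)}\geq\frac13-\frac{\xi^2}2+\frac{\xi^4}{6(2-\xi^2)}=\frac{2(1-\xi^2)^2}{3(2-\xi^2)}>0.\qedhere
\]
\end{proof}

\section{Comparison of the Energy Densities}\label{sec:energy}

Set $\nabla_\aav=\nabla+i\eps^{-2}\aavm$ and $B=\curl\aavm$. We use the following standard facts from~\cite[Chapters~10--12]{FH}. In a suitable gauge a minimizer is smooth on $\overline\Om$, and it solves
\begin{equation}\label{eq:GLeq}
-\nabla_\aav^2\glm=\lambda\eps^{-2}\big(1-|\glm|^2\big)\glm\ \text{ in }\Om,\qquad\nu\cdot\nabla_\aav\glm=0,\quad B=1\ \text{ on }\dd\Om.
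\end{equation}
For fixed $b>1$ and small $\eps$,
\begin{equation}\label{eq:apriori}
\begin{gathered}
|\glm|\leq1,\qquad\|B-1\|_{C^1(\overline\Om)}\leq C\eps,\\
\int_\Om\diff\rv\,e^{c\tau/\eps}\big(|\glm|^2+\eps^2|\nabla_\aav\glm|^2\big)\leq C.
\end{gathered}
\end{equation}
These are the maximum principle, the elliptic estimate~\cite[Eq.~(11.51)]{FH} and the Agmon estimate (for which see also~\cite[Theorem~4.2]{FH1}).

\medskip

\noindent\textbf{Coordinates.} By the Agmon estimate and Fubini's theorem, we can choose
\[
T\in\big[\,|\log\eps|^2,\ 2|\log\eps|^2\,\big]
\]
such that $|\glm|^2+\eps^2|\nabla_\aav\glm|^2$ has integral $O(\eps^\infty)$ both over the region $\{\tau\geq\eps T\}$ and along the curve $\{\tau=\eps T\}$. The variables $x=s/\eps$, $t=\tau/\eps$ identify the layer $\{\tau\leq\eps T\}$ with the cylinder
\[
S=(\R/L\Z)\times[0,T],\qquad L=|\dd\Om|/\eps.
\]
The Euclidean metric becomes $\eps^2(w^2\diff x^2+\diff t^2)$, where $w=1-\eps kt$ and $k=k(\eps x)$. Integrals over subsets of $S$ are taken with respect to $\diff x\,\diff t$.

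\medskip

\noindent\textbf{Gauge.} The 1-form $\omega=\eps^{-2}\aavm\cdot\diff\rv$ satisfies $\diff\omega=Bw\,\diff t\wedge\diff x$, because $\gamma$ runs clockwise. For a constant $\delta$, let
\begin{equation}\label{eq:a}
a(x,t):=\alpha+\delta+\int_0^t\diff\eta\,(Bw)(x,\eta)=p+\delta-\tfrac12\eps kt^2+O(\eps^2T^2).
\end{equation}
The expansion holds since $|B-1|\leq C\eps^2t$ by~\eqref{eq:GLeq} and~\eqref{eq:apriori}. The form $\omega-a\,\diff x$ is closed on $S$, and we fix $\delta\in[0,2\pi/L]$ so that its period lies in $2\pi\Z$. Then $\delta=O(\eps)$ and $\omega-a\,\diff x=\diff\phi$ with $e^{i\phi}$ single-valued. We set $\psi:=e^{i\phi}\glm$ on $S$. By the choice of $T$,
\begin{equation}\label{eq:top}
\int_0^L\diff x\,\big(|\psi|^2+|\dd_x\psi|^2+|\dd_t\psi|^2\big)(x,T)=O(\eps^\infty).
\end{equation}
Apart from the field term, the energy of a state $(e^{-i\phi}\varphi,\aavm)$ in the layer is $\int_Se[\varphi]$, where
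\[
e[\varphi]:=w|\dd_t\varphi|^2+w^{-1}|(\dd_x+ia)\varphi|^2+\lambda w\big(\tfrac12|\varphi|^4-|\varphi|^2\big).
\]
We denote by $e_0[\varphi]$ the flat density, obtained on replacing $w$ by $1$ and $a$ by $p$.

The two coefficients of Theorem~\ref{teo:main} appear when we take $\varphi=f(t)$. Indeed, \eqref{eq:a} gives $a^2/w=p^2+2\delta p+\eps k\alpha tp+O(\eps^2T^4)$. The term containing $\delta$ drops out by~\eqref{eq:EL}, and the tails beyond $T$ are $O(\eps^\infty)$, so that
\begin{equation}\label{eq:ef}
\int_0^T\diff t\,e[f]=\eone-\eps k\,\ecorr+O(\eps^2T^4)
\end{equation}
uniformly in $x$. We measure the deviation of $\psi$ from $f$ by
\[
X:=\dd_x\psi,\qquad Y:=\dd_t\psi-g\psi,\qquad\rho:=|\psi|^2-f^2,\qquad Z:=\big(|X|^2+|Y|^2+\rho^2\big)^{1/2}.
\]

\begin{pro}[\textbf{The minimizer versus the flat profile}]\label{pro:energy}\mbox{}\\
For small $\eps$ we have
\begin{equation}\label{eq:Z}
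\int_SZ^2\leq C\eps T^{11},
\end{equation}
and every Lipschitz function $\chi:\R/L\Z\to[0,1]$ of the variable $x$ satisfies
\begin{equation}\label{eq:local}
\bigg|\int_S\chi\,\big(e[\psi]-e[f]\big)\bigg|\leq C\eps T^9+\int_S|\chi'|Z.
\end{equation}
\end{pro}

\begin{proof}
\textbf{Step 1: the flat density.} We have $|\dd_t\psi|^2=|Y|^2+\dd_t(g|\psi|^2)-(f''/f)|\psi|^2$. Together with~\eqref{eq:EL}, this gives
\[
e_0[\psi]=|X|^2+|Y|^2+2p\im(\bar\psi X)+\tfrac\lambda2\rho^2-\tfrac\lambda2f^4+\dd_t\big(g|\psi|^2\big).
\]
In the same way, $e_0[f]=-\frac\lambda2f^4+\dd_t(gf^2)$. Let $u=\psi/f$, so that $X=f\dd_xu$ and $Y=f\dd_tu$. By~\eqref{eq:derivatives} and the product rule,
\begin{align*}
2p\im(\bar\psi X)&=-H'\im(\bar u\,\dd_xu)\\
&=2H\im(\dd_t\bar u\,\dd_xu)-\dd_t\big(H\im(\bar u\,\dd_xu)\big)+\dd_x\big(H\im(\bar u\,\dd_tu)\big).
\end{align*}
Since $H=hf^2$, we arrive at the pointwise identity
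\begin{equation}\label{eq:flat}
e_0[\psi]-e_0[f]=q+\dd_t\big(g\rho-h\im(\bar\psi X)\big)+\dd_x\big(h\im(\bar\psi Y)\big),
\end{equation}
where $q:=|X|^2+|Y|^2+2h\im(\bar YX)+\frac\lambda2\rho^2$. Lemma~\ref{lem:cost} shows that, on $S$,
\begin{equation}\label{eq:coercive}
q\geq(1-h)\big(|X|^2+|Y|^2\big)+\tfrac\lambda2\rho^2\geq cT^{-2}Z^2.
\end{equation}

\noindent\textbf{Step 2: absorption of the curvature.} Let $r:=(e[\psi]-e[f])-(e_0[\psi]-e_0[f])$. Substituting $\dd_t\psi=Y+g\psi$ and $f'=gf$, we find
\begin{multline*}
r=(w-1)\Big\{|Y|^2+2g\re(\bar\psi Y)+\Big(g^2-\lambda+\tfrac\lambda2\big(|\psi|^2+f^2\big)\Big)\rho\Big\}\\
+\Big(\frac1w-1\Big)|X|^2+2\Big(\frac aw-p\Big)\im(\bar\psi X)+\Big(\frac{a^2}w-p^2\Big)\rho.
\end{multline*}
Every term contains a factor $X$, $Y$ or $\rho$. On $S$ we have
\[
|\psi|,f\leq1,\qquad|g|,|p|\leq T,\qquad|w-1|\leq C\eps T,\qquad|a-p|\leq C\eps T^2.
\]
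Hence, by Young's inequality and~\eqref{eq:coercive}, for small $\eps$,
\begin{equation}\label{eq:absorb}
|r|\leq C\eps T^3(Z^2+Z)\leq\tfrac12q+C\eps^2T^8.
\end{equation}

Now add $r$ to~\eqref{eq:flat}, multiply by $\chi$ and integrate. The $t$-derivative contributes nothing at $t=0$, where $g=h=0$. At $t=T$ it contributes $O(\eps^\infty)$, by~\eqref{eq:top} and the decay of $f$. Thus
\begin{equation}\label{eq:chi}
\int_S\chi\,\big(e[\psi]-e[f]\big)=\int_S\chi\,(q+r)-\int_S\chi'h\im(\bar\psi Y)+O(\eps^\infty).
\end{equation}

\noindent\textbf{Step 3: minimality.} Let $\widetilde\Psi\in H^1(\Om)$ equal $e^{-i\phi}\big(f(t)-f(T)\big)$ in the layer and $0$ elsewhere. In the inequality $\glf[\glm,\aavm]\leq\glf[\widetilde\Psi,\aavm]$ the field terms cancel. The remaining energy of $\glm$ outside the layer is $O(\eps^\infty)$, and so is $f(T)$. Therefore
\[
\int_S\big(e[\psi]-e[f]\big)\leq O(\eps^\infty).
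\]
We apply~\eqref{eq:chi} with $\chi=1$ and use~\eqref{eq:absorb}. As $S$ has area $LT\leq CT/\eps$, we get
\[
\int_Sq\leq C\eps T^9,\qquad\text{and then}\qquad\int_S|r|\leq C\eps T^9.
\]
The first bound and~\eqref{eq:coercive} give~\eqref{eq:Z}. Inserting both bounds in~\eqref{eq:chi} gives~\eqref{eq:local}, because $|h\im(\bar\psi Y)|\leq Z$.
\end{proof}

\section{From the Energy Comparison to the Order Parameter}\label{sec:order}

It remains to relate $|\psi|^4$ to the explicit density $e[f]$. Define
\[
M(x):=\int_0^T\diff t\,\Big\{e[f]+\tfrac\lambda2w|\psi|^4\Big\}.
\]

\begin{pro}[\textbf{The order parameter along an arc}]\label{pro:order}\mbox{}\\
For small $\eps$ and every closed arc $I\subset\R/L\Z$,
\[
\bigg|\int_I\diff x\,M\bigg|\leq C\eps^{1/2}T^6.
\]
\end{pro}

\begin{proof}
Take $\chi(x)=\max\{1-\dist(x,I),0\}$ and $U=\{x:0<\dist(x,I)<1\}$. Then $|U|\leq2$, and both $|\chi'|$ and $|\chi-\mathbf 1_I|$ are bounded by $\mathbf 1_U$ almost everywhere.

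On $S$, the GL equation~\eqref{eq:GLeq} reads
\[
-\dd_t(w\,\dd_t\psi)-(\dd_x+ia)\,w^{-1}(\dd_x+ia)\psi=\lambda w(1-|\psi|^2)\psi,\qquad\dd_t\psi|_{t=0}=0.
\]
We multiply it by $\chi\bar\psi$, integrate by parts and take the real part. With~\eqref{eq:top}, this gives
\[
\int_S\chi\,\Big\{e[\psi]+\tfrac\lambda2w|\psi|^4\Big\}=-\int_S\chi'w^{-1}\re(\bar\psi X)+O(\eps^\infty).
\]
Replacing $e[\psi]$ by $e[f]$ by means of~\eqref{eq:local}, we obtain
\[
\bigg|\int_0^L\diff x\,\chi M\bigg|\leq C\eps T^9+C\int_{U\times[0,T]}Z.
\]
To replace $\chi$ by $\mathbf 1_I$, we need a bound on $M$ in $U$. By~\eqref{eq:ef} and $\eone=-\frac\lambda2\int_0^\infty f^4$,
\[
|M(x)|\leq\frac\lambda2\int_0^T\diff t\,w\,\big||\psi|^4-f^4\big|+C\eps\leq C\int_0^T\diff t\,Z+C\eps.
\]
The last two estimates, the Cauchy-Schwarz inequality and~\eqref{eq:Z} yield
\[
\bigg|\int_I\diff x\,M\bigg|\leq C\eps T^9+C\,(2T)^{1/2}\big(\eps T^{11}\big)^{1/2}\leq C\eps^{1/2}T^6.\qedhere
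\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Let $I=[s_D/\eps,s_D'/\eps]$. We use in turn~\eqref{eq:rect} with the Agmon estimate, Proposition~\ref{pro:order}, and~\eqref{eq:ef}:
\begin{align*}
\int_D\diff\rv\,|\glm|^4&=\eps^2\int_{I\times[0,T]}w|\psi|^4+O(\eps^\infty)\\
&=-2b\,\eps^2\int_{I\times[0,T]}e[f]+O(\eps^{5/2}T^6)\\
&=-2b\,\eps\int_{s_D}^{s_D'}\diff s\,\big(\eone-\eps k(s)\,\ecorr\big)+O(\eps^{5/2}T^6).
\end{align*}
Since $T\leq2|\log\eps|^2$, this is~\eqref{eq:main}. The formulas and signs in~\eqref{eq:C1} and~\eqref{eq:C2} are given by Lemmas~\ref{lem:values} and~\ref{lem:sign}.
\end{proof}

\end{document}
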